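\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\floatstyle{boxed}
\newfloat{algorithm}{hbtp}{lop}
\floatname{algorithm}{Algorithm}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\wcol}{\operatorname{wcol}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}

\title{Near-optimal bounds on the domination-to-independence ratio in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak proved that if the weak $2k$-coloring number of a graph is at most $c$, then its $k$-domination number
is at most $c^2$ times its $2k$-independence number. For every fixed $k$, we replace $c^2$ by $O(c(\log c)^{k+9})$.
The exponent of the logarithm is optimal up to an additive constant: for $k\ge3$, the ratio can be
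$\Omega(c(\log c/\log\log c)^{k-2})$. A bound linear in $c$ holds if and only if $k=1$.

We also allow $k$ to grow with $c$. For $\log c\le k\le c/10$, the largest possible ratio is
$c\cdot\exp(\Theta(\sqrt{\log k\log c}))$, and no bound independent of $k$ can be better than $\Omega(c^2/\log c)$.
\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is \emph{$k$-dominating} if the balls of radius $k$ centered in $D$ cover $V(G)$.
A set $A\subseteq V(G)$ is \emph{$m$-independent} if no two of its vertices are joined by a path of length at most $m$.
We write $\dom_k(G)$ for the least size of a $k$-dominating set, with $\dom(G)=\dom_1(G)$, and $\alpha_m(G)$ for the
greatest size of an $m$-independent set. Every graph satisfies $\alpha_{2k}(G)\le\dom_k(G)$. There is no converse inequality
in general, but there is one for many sparse graphs. For graphs excluding a minor, B\"ohme and Mohar~\cite{bm}
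bounded the ratio $\dom/\alpha_2$, and Bousquet et al.~\cite{balls} bounded $\dom_k/\alpha_{2k}$ independently of $k$.

In this paper, sparsity is measured by the generalized coloring numbers of Kierstead and Yang~\cite{ky}.
Fix an ordering of $V(G)$. Let $Q_i[v]$ be the set of vertices $y$ such that $y$ is the earliest vertex of some path of
length at most $i$ between $v$ and $y$. Let $R_i[v]$ consist of those $y$ for which this path can be chosen with all internal
vertices later than $v$. Both sets contain $v$. The \emph{weak $i$-coloring number} $\wcol_i(G)$ is the minimum of
$\max_v|Q_i[v]|$ over all orderings, and the \emph{$i$-coloring number} $\col_i(G)\le\wcol_i(G)$ is defined in the same way
from $R_i[v]$. By Zhu~\cite{zhu}, each of these numbers is bounded on every class with bounded expansion.
Our starting point is the following theorem.

\begin{theorem}[Dvo\v{r}\'ak~\cite{dv13}, Theorem 4]\label{thm-old}
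Let $1\le m\le 2k+1$. Every graph $G$ with $\wcol_m(G)\le c$ satisfies $\dom_k(G)\le c^2\alpha_m(G)$.
\end{theorem}

Dvo\v{r}\'ak~\cite{dv19} later proved that $\dom_k(G)\le4\wcol_k(G)^4\wcol_{2k}(G)\alpha_{2k}(G)$, which is stronger when
$\wcol_k(G)$ is much smaller than $\wcol_{2k}(G)$. Amiri et al.~\cite{amiri} approximated $\dom_k(G)$ within the factor
$\wcol_{2k}(G)$, but without a comparison to $\alpha_{2k}(G)$. Recent work has enlarged the list of classes in which
$\dom/\alpha_2$ is bounded. Bonamy et al.~\cite{bcgy} treated $2$-degenerate graphs among others, Dumas~\cite{dumas}
treated graphs of bounded radius-$2$ merge-width, and Bonamy et al.~\cite{bdmm} characterized the monotone
classes of bounded average degree with this property. As far as we know, $c^2$ has remained the best bound in
terms of $c$ alone, even for $k=1$.

Let us define
$$f_k(c)=\sup\{\dom_k(G)/\alpha_{2k}(G):\wcol_{2k}(G)\le c\}.$$
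The subdivided cliques with an apex from \cite[Section 4]{dv13} show that $f_k(c)=\Omega(c)$ for every fixed $k$,
and one would hope that this is the right order. For the domination number it is, even with a smaller parameter
in place of $\wcol_2$.

\begin{theorem}\label{thm-one}
Every graph $G$ satisfies $\dom(G)\le\col_2(G)\,\alpha_2(G)$. In particular, $f_1(c)\le c$.
\end{theorem}

This should be compared with the bound $\dom(G)\le t\,\alpha_2(G)$ for graphs of treewidth at most $t$, where $t\ge1$~\cite{bcgy};
such graphs have $\col_2(G)\le t+1$. Our main result gives a nearly linear bound in the whole range of Theorem~\ref{thm-old}.

\begin{theorem}\label{thm-main}
For every $k\ge1$ there exists a constant $b_k$ with the following property. If $1\le m\le 2k+1$, $c\ge2$ and
$\wcol_m(G)\le c$, then
$$\dom_k(G)\le b_k\,c\,(\log c)^{k+9}\,\alpha_m(G).$$
\end{theorem}

The logarithmic factor is not an artifact of the proof. The linear bound fails for every $k\ge 2$, and the exponent
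has to grow with $k$ at the rate given above.

\begin{theorem}\label{thm-lower}
As $c\to\infty$, we have $f_2(c)=\Omega(c\log\log c/\log\log\log c)$, and for every fixed $k\ge3$,
$$f_k(c)=\Omega\bigl(c\,(\log c/\log\log c)^{k-2}\bigr).$$
\end{theorem}

Unlike Theorem~\ref{thm-main}, the bound of Theorem~\ref{thm-old} does not depend on $k$. Among such bounds, it turns out to
be optimal up to a logarithmic factor. We also describe the transition between the two regimes.

\begin{theorem}\label{thm-uniform}
The following holds for all sufficiently large $c$, with absolute implicit constants.
\begin{itemize}
\item[(a)] If $5\le k\le c/10$, then $f_k(c)=\Omega(c\cdot\min(k,c/\log c))$.
\item[(b)] If $\log c\le k\le c/10$, then $f_k(c)=c\cdot\exp\bigl(\Theta(\sqrt{\log k\log c})\bigr)$.
\end{itemize}
\end{theorem}

Finally, a linear bound does hold for every $k$ if the coloring numbers are taken at a larger radius.

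\begin{theorem}\label{thm-greedy}
If $1\le m\le2k+1$, then every graph $G$ satisfies
$$\dom_k(G)\le\min\bigl(\wcol_{m+k}(G),\col_{m+2k}(G)\bigr)\,\alpha_m(G).$$
\end{theorem}

We prove Theorem~\ref{thm-main} in Section~\ref{sec-main}. Theorems~\ref{thm-one} and~\ref{thm-greedy} come from a greedy
algorithm, which is analyzed in Section~\ref{sec-alg}. Theorems~\ref{thm-lower} and~\ref{thm-uniform} are proved in
Section~\ref{sec-lower}. Two questions remain open. We do not determine the exact power of $\log c$ in $f_k(c)$, and
we give no algorithm for Theorem~\ref{thm-main}, whereas the sets in Theorem~\ref{thm-old} can be found in linear time.

Logarithms are natural unless a base is given, and $[n]=\{1,\ldots,n\}$.

\section{Proof of the main result}\label{sec-main}

We prove a bound in which the dependence on $k$ is explicit.

\begin{theorem}\label{thm-general}
Let $k\ge1$, let $m\in\{2k,2k+1\}$, and let $G$ be a graph with $\wcol_m(G)\le c$ for an integer $c$. If $\lambda\ge10$ and $T\ge1$ are integers
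such that $\lambda^T\ge320(k+1)c^5$, then
$$\dom_k(G)=O\left((kT)^8\lambda^2\binom{k+T+1}{T}\,c\,\alpha_m(G)\right),$$
where the implicit constant is absolute.
\end{theorem}

Theorem~\ref{thm-main} follows. If $m=1$, then $G$ is $c$-colorable and $|V(G)|\le c\,\alpha_1(G)$. Otherwise, apply
Theorem~\ref{thm-general} with $\lfloor m/2\rfloor$ in place of $k$, with $\lambda=10$ and with the least admissible $T$,
which is $O(\log c)$ for fixed $k$.

For the rest of this section, fix an ordering of $V(G)$ in which each set $Q[v]:=Q_m[v]$ has size at most $c$. Put
$$a=\alpha_m(G),\quad s=20a,\quad M=\lambda^T,\quad P=(k+1)T,\quad N=\binom{k+T+1}{T}.$$
Vertices $x$ and $y$ are \emph{linked} if $x\in Q[y]$ or $y\in Q[x]$. We use two standard facts. The first follows by
concatenating two paths, and the second by splitting a path at its earliest vertex.
\begin{itemize}
\item[(1)] If $x\in Q_i[u]$, $y\in Q_j[u]$ and $i+j\le m$, then $x$ and $y$ are linked. In particular, any two vertices of $Q_k[u]$ are linked.
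\item[(2)] If $u$ and $v$ are at distance at most $m$, then for some $i\le k$, one of the sets $Q_i[u]\cap Q_{m-i}[v]$ and
$Q_i[v]\cap Q_{m-i}[u]$ is nonempty.
\end{itemize}

The plan is to group the vertices into cells according to a few members of their sets $Q_i[\cdot]$, to sample cells at
random, and to dominate the graph by vertices linked to the sample. The difficulty is that a vertex can be linked to
arbitrarily many later vertices. We will confine the relevant later vertices to sets $A_1\subseteq A_2\subseteq\cdots$
whose sizes are bounded by a geometric progression, and record for each $i\le k$ which of these sets is needed at distance $i$.
The number of possible records is the main source of the logarithmic factor.

A \emph{shape} is a nondecreasing sequence $\sigma=(\sigma_0,\ldots,\sigma_k)$ of integers from $\{0,\ldots,T\}$ with
$\sigma_k\ge1$. There are fewer than $N$ shapes. The \emph{rank} of $\sigma$ is $\sum_i\sigma_i\in[P]$, and an index $i$ is
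\emph{active} if $\sigma_i\ge1$. A \emph{cell} $C$ consists of a shape $\sigma$ and a vertex $z_i(C)$ for each active
index $i$, such that some vertex $u$ satisfies $z_i(C)\in Q_i[u]$ for all active $i$. Every such $u$ is a \emph{member} of $C$.
We call $z_k(C)$ the \emph{root} of $C$, and we say that $C$ \emph{uses} the pairs $(z_i(C),\sigma_i)$.
The cell is \emph{over} a set $Z$ if all its vertices $z_i(C)$ lie in $Z$. By (1), these vertices belong to $Q[z]$, where
$z$ is the latest of them. Hence there are at most $c^{k+1}|Z|$ cells of each shape over $Z$.

Let $I$ be a set of cells of shape $\sigma$. For a vertex $u$, let $B_\sigma(u,I)$ be the set of all vertices $y$ such that
for some $i\in\{0,\ldots,k\}$,
\begin{itemize}
\item $y\in Q_i[u]$, and
\item either $i$ is not active, or $y$ is linked with $z_i(C')$ for some $C'\in I$.
\end{itemize}
We say that $I$ \emph{controls} a cell $C$ of shape $\sigma$ if there is a set $Y$ of at most $2c^3$ vertices, called a
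\emph{witness}, that intersects $B_\sigma(u,I)$ for every member $u$ of $C$. Enlarging $I$ preserves this property.

\begin{lemma}\label{lemma-control}
If $I$ is a set of cells of shape $\sigma$ with distinct roots, then at most $2a$ cells $C\in I$ are not controlled by $I\setminus\{C\}$.
\end{lemma}
\begin{proof}
Let $J$ be the set of these cells. For $C\in J$, choose members $u_1,\ldots,u_{2c^2}$ of $C$, not necessarily distinct,
so that the sets $B_\sigma(u_j,I\setminus\{C\})$ are disjoint from each other and from $Q[z_k(C)]$. This can be done one
member at a time, because the set to be avoided always has size at most $2c^3$ and is not a witness.
Call the pairs $(C,j)$ \emph{candidates}, and call $B_\sigma(u_j,I\setminus\{C\})$ the set of the candidate $(C,j)$.

If $y$ lies in the set of $(C,j)$, then $y$ is linked with $z_k(C)$ by (1), and thus $z_k(C)\in Q[y]$. Since the roots are
distinct, each vertex $y$ lies in the sets of at most $c$ candidates.

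Choose one candidate for each $C\in J$, uniformly and independently. Let $u_C$ be the corresponding member and $B_C$ the
corresponding set. Say that $C'$ \emph{attacks} $C\ne C'$ if $Q[u_{C'}]$ intersects $B_C$. The set $Q[u_{C'}]$ intersects
the sets of at most $c^2$ candidates, so $C'$ attacks at most $c^2/(2c^2)=1/2$ cells in expectation. Hence for some choice,
at least $|J|/2$ cells of $J$ are not attacked.

Suppose that two of them, $C$ and $C'$, have $u_C$ and $u_{C'}$ at distance at most $m$ (possibly equal). By (2) and symmetry,
there is $y\in Q_i[u_C]\cap Q_{m-i}[u_{C'}]$ with $i\le k$. If $i$ is active, then $y$ is linked with
$z_i(C')\in Q_i[u_{C'}]$ by (1). So $y\in B_C$ whether $i$ is active or not, and $C'$ attacks $C$, a contradiction.
We have found an $m$-independent set of size at least $|J|/2$.
\end{proof}

Suppose that for each shape $\sigma$ from some set we are given a nonempty set $\CC_\sigma$ of cells of this shape.
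The \emph{load} of a pair $(v,t)\in V(G)\times[T]$ is the sum, over these shapes $\sigma$, of the proportion of cells of $\CC_\sigma$ that
use $(v,t)$. Put $\mu_t=10(k+1)\lambda^{T-t}$.

\begin{lemma}\label{lemma-sample}
If every pair $(v,t)$ has load at most $1/(s\lambda^t)$, then there are sets $I(\sigma,h)\subseteq\CC_\sigma$ of size at most $s$,
one for each of the shapes $\sigma$ and each $h\in[M]$, with the following properties.
\begin{itemize}
\item[(a)] For each pair $(v,t)$, at most $\mu_t$ of the sets $I(\sigma,h)$ contain a cell using $(v,t)$.
\item[(b)] Call $C\in\CC_\sigma$ \emph{settled} if $I(\sigma,h)$ controls $C$ for at least $M/2$ values of $h$.
At least $2/5$ of the cells of $\bigcup_\sigma\CC_\sigma$ are settled.
\end{itemize}
\end{lemma}
\begin{proof}
For each $(\sigma,h)$, make a batch of $s$ uniform draws from $\CC_\sigma$, all draws being independent. A draw is \emph{bad} if
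another draw in its batch has the same root, or if it uses a pair $(v,t)$ that is used by at least $\mu_t$ other draws
from all the batches together. Otherwise it is \emph{good}. Let $I(\sigma,h)$ consist of the good draws of the batch $(\sigma,h)$.
Then (a) holds.

Fix $(\sigma,h)$ and add one extra draw $C$ to this batch, defining good and bad draws by the same rule. Condition on $C$.
The probability that another draw of the batch has the same root is at most $s/(s\lambda)\le1/10$. For each of the at most
$k+1$ pairs $(v,t)$ used by $C$, the expected number of other draws using it is at most $Ms/(s\lambda^t)=\lambda^{T-t}$.
By Markov's inequality, $C$ is therefore bad with probability at most $2/10$ in total.

By Lemma~\ref{lemma-control}, at most $2a$ good draws of the enlarged batch are not controlled by its other good draws.
The $s+1$ draws of this batch play symmetric roles, so $C$ is one of these with probability at most $2a/(s+1)\le1/10$.
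Removing the extra draw does not turn any good draw into a bad one. We conclude that $I(\sigma,h)$ controls an independent
uniformly random cell of $\CC_\sigma$ with probability at least $7/10$.

Thus the expected proportion of $h\in[M]$ for which $I(\sigma,h)$ does not control this random cell is at most $3/10$.
By Markov's inequality, the cell is settled with probability at least $2/5$. As this holds for every $\sigma$, some outcome satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
We construct sets $Z_1\subseteq\cdots\subseteq Z_{P+1}$, sets $E_1,\ldots,E_T$ and a set $D$. The sets $E_t$ and $D$ start empty.
By Theorem~\ref{thm-old}, there is a $k$-dominating set $D_0$ of size at most $c^2a$. Let $Z_1=\bigcup_{v\in D_0}Q_k[v]$.
Then $|Z_1|\le c^3a$. Moreover, $Z_1$ intersects $Q_k[u]$ for every vertex $u$, since both sets contain the earliest vertex of a shortest path
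from $u$ to $D_0$.

\medskip\noindent\emph{Removing the cells.}
For $p=1,\ldots,P$, we run the following \emph{phase}. For each shape $\sigma$ of rank $p$, let $\CC_\sigma$ be the set of all
cells of shape $\sigma$ over $Z_p$, and initialize $Z_{p+1}$ to $Z_p$. Until all the sets $\CC_\sigma$ are empty, perform the
first applicable step below. Loads are computed from the current nonempty sets $\CC_\sigma$.
\begin{itemize}
\item[(i)] If $0<|\CC_\sigma|\le a$ for some $\sigma$, add the roots of the cells of $\CC_\sigma$ to $D$ and remove these cells.
\item[(ii)] If a pair $(v,t)$ has load greater than $1/(s\lambda^t)$, add $v$ to $E_t$ and remove all cells that use $(v,t)$.
\item[(iii)] Apply Lemma~\ref{lemma-sample}. For each settled cell $C\in\CC_\sigma$ and each $h$ such that $I(\sigma,h)$ controls $C$,
choose a witness $Y(C,h)$ and add its vertices to $Z_{p+1}$. Remove the settled cells. We call this step a \emph{round}.
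\end{itemize}

Put $g=3NMc^{k+4}$ and $\ell=\lceil P\log g\rceil$. Phase $p$ starts with at most $Nc^{k+1}|Z_p|$ cells, and each of them adds at most
$2Mc^3$ vertices to $Z_{p+1}$. Hence $|Z_{p+1}|\le g|Z_p|$, and every phase starts with at most $g^Pa\le e^\ell a$ cells.
A round takes place only when more than $a$ cells remain, and it removes at least $2/5$ of them. So each phase has at most $2\ell$ rounds.

To bound $|E_t|$, consider the sum of $1+\log(|\CC_\sigma|/a)$ over the shapes with $|\CC_\sigma|>a$. It never increases during a phase,
and its initial values add up to at most $N(1+\ell)\le2N\ell$ over all phases. Removing a proportion $x$ of the cells of a set
$\CC_\sigma$ of size greater than $a$ decreases the sum by at least $x$. So step (ii) decreases it by at least the load of $(v,t)$, and
$$|E_t|\le2N\ell s\lambda^t.$$

After the last phase, add $E_1$ to $D$. Let $A_0=\emptyset$, $A_T=V(G)$, and $A_t=E_1\cup\cdots\cup E_{t+1}$ for $0<t<T$.
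These sets are nested, and $|A_t|\le4N\ell s\lambda^{t+1}$ for $t<T$.

\medskip\noindent\emph{Completing the set $D$.}
We now revisit each round. For each set $I(\sigma,h)$ of the round, let $X(\sigma,h)$ be the union, over the pairs $(v,t)$ used
by the cells of $I(\sigma,h)$, of the set $Q[v]$ and, if $t<T$, of the set $\{y\in A_t:v\in Q[y]\}$.
Let $x_\sigma$ be the average of $|X(\sigma,h)|$ over $h\in[M]$. By Lemma~\ref{lemma-sample}(a),
$$\sum_\sigma x_\sigma\le Ns(k+1)c+\frac1M\sum_{t=1}^{T-1}|A_t|\,c\,\mu_t\le40PN\ell\lambda sc.$$
Call $h$ \emph{cheap} for $\sigma$ if $|X(\sigma,h)|\le4x_\sigma$. At least $3M/4$ values of $h$ are cheap.

Consider a cell $C$ of shape $\sigma$ that is settled in this round. Let $H$ be the set of cheap values $h$ such that $I(\sigma,h)$ controls $C$,
so that $|H|\ge M/4$. For $h\in H$, the set
$$Y^+(C,h)=\bigcup_{y\in Y(C,h)}\ \bigcup_{y'\in Q[y]}Q[y']$$
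has size at most $2c^5$. Say that $h'$ \emph{disturbs} $h$ if a cell of $I(\sigma,h')$ uses a pair $(v,T)$ with $v\in Y^+(C,h)$.
By Lemma~\ref{lemma-sample}(a), each $h\in H$ is disturbed by at most $2c^5\mu_T\le M/16\le|H|/4$ values $h'$.
A pair $(h,h')\in H^2$ \emph{serves} $C$ if neither of $h$ and $h'$ disturbs the other. Then at least $|H|^2/2\ge M^2/32$ pairs serve $C$.

By averaging, any set of cells of shape $\sigma$ settled in this round has a pair of cheap values serving at least $1/32$ of it.
Hence we can select at most $32\ell$ such pairs that together serve all but at most $a$ of these cells. Add $X(\sigma,h)\cup X(\sigma,h')$
to $D$ for each selected pair $(h,h')$, and add the roots of the cells that are left unserved. Do this for every $\sigma$.

Each round contributes at most $\sum_\sigma(256\ell x_\sigma+a)=O(PN\ell^2\lambda ca)$ vertices to $D$, and there are at most $2P\ell$ rounds.
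Step (i) and the set $E_1$ contribute at most $Na+2N\ell s\lambda$ further vertices. Thus $|D|=O(P^2\ell^3\lambda Nca)$.
Since $c\le M$ and $N\le(T+1)^{k+1}\le M^{k+1}$, we have $\log g=O(k\log M)$ and $\ell=O(k^2T^2\log\lambda)$.
This gives $|D|=O((kT)^8\lambda^2Nca)$, as required.

\medskip\noindent\emph{The set $D$ is $k$-dominating.}
Consider a vertex $u$. We show that $D$ intersects $Q_k[u]$. For $p\in[P+1]$ and $0\le i\le k$, let $\sigma^p_i$ be the least $t$ such that
$Q_i[u]\cap Z_p\subseteq A_t$. This number is nondecreasing in both $i$ and $p$, and $\sigma^1_k\ge1$. So each $\sigma^p$ is a shape.
Let $p$ be the largest index such that $\sigma^p$ has rank at least $p$; it exists and $p\le P$. The rank of $\sigma^{p+1}$ is at most $p$.
By monotonicity, $\sigma^p$ and $\sigma^{p+1}$ are therefore the same shape $\sigma$, and its rank is $p$.

For each active index $i$, choose $z_i\in(Q_i[u]\cap Z_p)\setminus A_{\sigma_i-1}$. These vertices form a cell $C$ of shape $\sigma$ over $Z_p$,
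and $u$ is a member of $C$. The cell $C$ was removed in phase $p$. If its root is in $D$, we are done. If $C$ was removed in step (ii),
then $z_i\in E_{\sigma_i}$ for some active $i$. As $E_t\subseteq A_{t-1}$ for $t\ge2$, this forces $\sigma_i=1$, and so $z_i\in E_1\subseteq D$.

In the remaining case, $C$ was settled in a round and is served by a selected pair $(h,h')$. Choose $y\in Y(C,h)\cap B_\sigma(u,I(\sigma,h))$,
and let $i$ be an index showing that $y\in B_\sigma(u,I(\sigma,h))$. Since $\sigma=\sigma^{p+1}$, we have
$$y\in Q_i[u]\cap Z_{p+1}\subseteq A_{\sigma_i}.$$
In particular, $i$ is active. So $y$ is linked with a vertex $v$ such that $(v,\sigma_i)$ is used by a cell of $I(\sigma,h)$.
If $y\in Q[v]$ or $\sigma_i<T$, then $y\in X(\sigma,h)\subseteq D$, and we are done. Hence we can assume that $v\in Q[y]$ and that a cell of $I(\sigma,h)$
uses $(v,T)$.

In the same way, we can assume that there are $y'\in Y(C,h')\cap Q_k[u]$ and $v'\in Q[y']$ such that a cell of $I(\sigma,h')$ uses $(v',T)$.
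By (1), $y$ and $y'$ are linked, say $y'\in Q[y]$. But then $v'\in Y^+(C,h)$, so $h'$ disturbs $h$. This is a contradiction.
\end{proof}

\section{Algorithmic aspects}\label{sec-alg}

The linear bounds are obtained from Algorithm~\ref{alg-greedy}, a variant of the greedy procedure of~\cite{dv13}.
What matters is the choice of the vertex $v$, which makes the final coloring step of~\cite{dv13} unnecessary.

\begin{algorithm}
\begin{itemize}
\item let $D=A=\emptyset$ and $U=V(G)$
\item as long as $U\neq\emptyset$:
\begin{itemize}
\item choose $v\in U$ and a set $X$ that $k$-dominates all vertices of $U$ within distance $m$ of $v$
\item add $v$ to $A$, and add the vertices of $X$ to $D$
\item delete from $U$ the vertices that are $k$-dominated by $X$
\end{itemize}
\end{itemize}
\caption{Finding a dominating and an independent set}\label{alg-greedy}
\end{algorithm}

The resulting set $D$ is $k$-dominating and $A$ is $m$-independent. If $|X|\le c$ in every iteration, then $|D|\le c|A|$.
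It remains to choose $v$ and $X$.

\begin{proof}[Proof of Theorem~\ref{thm-one}]
Here $k=1$ and $m=2$. Let $v$ be the latest vertex of $U$ and let $X=R_2[v]$. Consider $u\in U\setminus\{v\}$ within distance two of $v$.
If $u$ is adjacent to $v$, or if they have a common neighbor later than $v$, then $u\in X$. Otherwise they have a common neighbor
earlier than $v$, and this neighbor is in $X$.
\end{proof}

The next proof uses the earliest vertex of each ball, as do Amiri et al.~\cite{amiri}.

\begin{proof}[Proof of Theorem~\ref{thm-greedy}]
For a vertex $u$, let $e(u)$ be the earliest vertex within distance $k$ of $u$. Choose $v\in U$ with $e(v)$ as late as possible,
and let $X=Q_{m+k}[v]\cap R_{m+2k}[e(v)]$. Note that $e(v)\in X$.

Consider $u\in U$ within distance $m$ of $v$. If $e(u)=e(v)$, then $X$ $k$-dominates $u$. Otherwise $e(u)$ is earlier than $e(v)$.
Follow a shortest path from $v$ to $u$ and then a shortest path from $u$ to $e(u)$, and let $z$ be the first vertex on this walk that is earlier than $e(v)$.
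Then $z\in Q_{m+k}[v]$. Prepending a shortest path from $e(v)$ to $v$ shows that $z\in R_{m+2k}[e(v)]$, so $z\in X$.
By the definition of $e(v)$, the walk needs at least $k+1$ steps to get to $z$. As $m\le2k+1$, the vertex $z$ is within distance $k$ of $u$,
whichever of the two paths it lies on.
\end{proof}

Suppose that $G$ has $n$ vertices and that an ordering with $|Q_{m+k}[v]|\le c$ for all $v$ is given. Then we can take $X=Q_{m+k}[v]$.
By \cite[Section 3]{dv13}, all the sets $Q_i[v]$ with $i\le m+k$ can be computed in time $O(c^2(m+k)n)$, and $U$ can be maintained in total time $O(c(k+1)n)$.
The vertex $e(v)$ is the earliest vertex of $Q_k[v]$, and the vertices can be sorted by $e(v)$ using bucket sort. So we obtain $D$ and $A$ with
$|D|\le c|A|$ in time $O(c^2(m+k)n)$. For $k=1$ and $m=2$, an ordering with $|Q_2[v]|\le c$ suffices: we take $X=Q_2[v]$ for the latest vertex $v$ of $U$,
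and the running time is $O(c^2n)$.

\section{Lower bounds}\label{sec-lower}

Our examples are subdivided incidence graphs with an apex, like those in~\cite{dv13,dv19}. The difference is that the edges
are subdivided to many different lengths. We start with their common framework.

A \emph{scheme} has a finite set of \emph{clients}, each with a \emph{type}, and a finite linearly ordered set of \emph{elements}.
Every element is a \emph{point} or an \emph{anchor}, and points precede anchors. Each element $y$ has a \emph{level} $i(y)\in[k]$.
Each client $u$ has two sets of elements $S(u)$ and $L(u)$, where $L(u)$ contains no element of level $k$. We join $u$ to each $y\in S(u)$ by a
\emph{short link} of length $i(y)$, and to each $y\in L(u)$ by a \emph{long link} of length $2k-i(y)$. We require the following.
\begin{itemize}
\item[(C1)] Any two clients can be named $u$ and $u'$ so that $S(u)$ intersects $S(u')\cup L(u')$.
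\item[(C2)] Clients with a short link to the same anchor have the same type. Every point $z$ and every element $y$ satisfy $i(z)>k/2$ and $i(z)+2i(y)>k$.
\end{itemize}
A \emph{cover} is a set of points and types that contains, for each client $u$, the type of $u$ or a point of $S(u)$.
A \emph{route} is a path of links of total length at most $2k$. A client or an element $w$ \emph{reaches} an element $y$ if there is a route from $w$ to $y$,
possibly trivial, on which $y$ is the earliest element.

Long links are longer than $k$, so a route contains at most one of them. A long link and a short link at the same element have total length $2k$.
This has the following consequence.
\begin{itemize}
\item[(3)] If a route ending in an element contains a long link between a client and an element $y$, then $y$ is an end of the route.
The other links of the route are short and have total length at most $i(y)$. In particular, all elements on the route have level at most $i(y)$.
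\end{itemize}

\begin{lemma}\label{lemma-scheme}
Suppose that in a scheme, every client and every element reaches at most $d$ elements, and every cover has size at least $r$.
Then $f_k(2d+3k)\ge r/4$.
\end{lemma}
\begin{proof}
Replace each link by a path of its length. Then add a vertex $o$, and join it by a new path of length $k$ to every vertex other than the clients.
Call the resulting graph $G$. All vertices except the clients are within distance $k$ of $o$, and any two clients are within distance $2k$ by (C1).
Hence $\alpha_{2k}(G)\le2$.

Order $V(G)$ as follows: $o$, the elements, the clients, the internal vertices of the links, and the rest. If $w$ is a client or an element,
then $Q_{2k}[w]$ contains only $o$, $w$ and elements reached by $w$. For any other vertex $w\ne o$, the set $Q_{2k}[w]$ is contained in the union of
$Q_{2k}[u]\cup Q_{2k}[y]$ for one client $u$ and one element $y$, the interior of one link, and the interior of one of the new paths to $o$.
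Thus $\wcol_{2k}(G)\le2d+3k$.

A path of length at most $k$ ending in a client avoids $o$. If it starts in a client or an element $w$, then it consists of short links.
If $w$ is a point, then by (C2) the path is a single link. Otherwise, by (C2), it contains no point and all clients on it have the same type.
So the clients $k$-dominated by $w$ are covered by a single point or a single type. Any other vertex of $G$ can get to the clients within distance $k$ only through the two ends
of one link. Therefore a $k$-dominating set $D$ yields a cover of size at most $2|D|$, and $\dom_k(G)\ge r/2$.
\end{proof}

The first construction mirrors the shapes of Section~\ref{sec-main}.

\begin{lemma}\label{lemma-shapes}
Let $k\ge3$, $T\ge1$ and $1\le q\le\binom{k+T-3}{k-2}$ be integers. If $c\ge23(kq)^{T+1}$, then $f_k(c)\ge cq/200$.
\end{lemma}
\begin{proof}
Let $\rho=kq$, and let $N$ be the largest multiple of $\rho^{T+1}$ with $23N\le c$; then $N\ge c/46$. Take a set $\BB$ of $N$ \emph{blocks}.
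Assign to each block $B$ a nondecreasing sequence $\sigma^B\in[T]^{k-2}$, using $q$ different sequences $N/q$ times each.
For $t\in[T]$, fix a partition $\PP_t$ of $\BB$ into $\rho^t$ parts of equal size. A block $B$ has the following elements.
\begin{itemize}
\item Points $(B,B')$ for $B'\in\BB$ and $(B,x)$ for $x\in[q]$, all of level $k-1$.
\item Anchors $(B,x,i,\Pi)$ for $x\in[q]$, $i\in[k-2]$ and $\Pi\in\PP_{\sigma^B_i}$. Such an anchor has level $i$, and we call $\sigma^B_i$ its \emph{height}.
\end{itemize}
A block has at most $\rho^{t+1}$ anchors of height at most $t$, and so at most $3N$ elements in total.
Let $L_B$ consist of the points $(B',B)$ for all $B'\in\BB$, and the points $(B',x')$ with $\sigma^{B'}=\sigma^B$ and $x'\in[q]$. Then $|L_B|=2N$.

The clients of the block $B$ are the triples $u=(B,x,F)$ with $x\in[q]$, $F\subseteq\BB$ and $|F|<q$. The type of $u$ is determined by $B$ and $x$.
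The set $S(u)$ consists of the point $(B,x)$, the points $(B,B')$ with $B'\notin F$, and all anchors $(B,x,i,\Pi)$.
The set $L(u)$ consists of $L_B$ and the following anchors. For each $B'\in F$ with $\sigma^{B'}$ lexicographically larger than $\sigma^B$, let $i$ be the first
index where the two sequences differ, and include the $q$ anchors $(B',x',i,\Pi)$ with $B\in\Pi$. Thus $|L(u)|\le2N+q^2\le3N$.

Condition (C2) is clear. For (C1), consider $u=(B,x,F)$ and $u'=(B',x',F')$, with $\sigma^B$ lexicographically at most $\sigma^{B'}$.
If $\sigma^B=\sigma^{B'}$, then $(B,x)\in S(u)\cap L(u')$. If $B'\notin F$, then $(B,B')\in S(u)\cap L(u')$. Otherwise $L(u)$ contains an anchor of $S(u')$.

If a cover contained fewer than $q$ points and types of some block $B$, we could choose $x$ and $F$ so that $(B,x,F)$ is not covered.
Hence every cover has size at least $Nq$.

Let $\Gamma$ be the graph on the points in which each point of a block $B$ is joined to the other points of $L_B$. It has an orientation with outdegrees at most $2N$,
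so we can order the points so that each has at most $4N$ earlier neighbors in $\Gamma$. Order the anchors by nondecreasing height.

Let $w$ be a client or an element of a block $B$. Routes from $w$ without long links stay in $B$, and account for at most $3N$ reached elements.
Suppose now that $w$ reaches an element by a route with a long link between a client $u$ and an element $y$. By (3), there are two cases.
\begin{itemize}
\item The reached element is $y$. Then $u$ is a client of $B$. If $y$ is a point, then $y\in L_B$. If $y$ is an anchor of level $i$, then any other element on the route is
an anchor of $B$ of level at most $i$. Its height is at most $\sigma^B_i$, which is less than the height of $y$, so it would precede $y$.
Hence there is no other element, $w=u$ and $y\in L(w)$. This case accounts for at most $3N$ elements.
\item We have $y=w$, and the reached element belongs to the block $B'$ of $u$. If $w$ is a point, then the reached element is an earlier neighbor of $w$ in $\Gamma$.
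If $w=(B,x,i,\Pi)$ is an anchor of height $t$, then $B'\in\Pi$ and the reached element is an anchor of height at most $\sigma^{B'}_i<t$. There are at most $(N/\rho^t)\rho^t=N$
such anchors. This case accounts for at most $4N$ elements.
\end{itemize}
So Lemma~\ref{lemma-scheme} applies with $d=10N$. As $20N+3k\le c$, we get $f_k(c)\ge Nq/4\ge cq/200$.
\end{proof}

For $k=2$ there are too few levels for this construction, and we let the anchors carry information about the set $F$ instead.

\begin{lemma}\label{lemma-two}
Let $K\ge2$ be an integer. If $c\ge14K^{(K+2)^K}$, then $f_2(c)\ge cK/224$.
\end{lemma}
\begin{proof}
Let $\rho_1=K$ and $\rho_{g+1}=\rho_g^{K+2}$, so that $\rho_{K+1}=K^{(K+2)^K}$. Let $N$ be the largest multiple of $\rho_{K+1}$ with $14N\le c$; then $N\ge c/28$.
Split a set $\BB$ of $N$ blocks into $K$ \emph{groups} of equal size, numbered by $[K]$. For $g\in[K]$, fix a partition $\PP_g$ of $\BB$ into $\rho_g$ parts of equal size.

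The points have level $2$. They are the members of disjoint sets $Z_1,\ldots,Z_K$ of size $N$, followed in the ordering by all unordered pairs of distinct blocks.
The anchors have level $1$ and are ordered by group. A block $B$ of group $g$ has the anchors $(B,x,\Pi)$, where $x\in[K]$ and $\Pi$ is a nonempty union of at most $K$ parts of $\PP_g$.
There are at most $K\rho_g^K$ of them.

The clients of this block are the tuples $u=(B,x,F,W)$ with $x\in[K]$, $F\subseteq\BB$, $|F|<K$, $W\subseteq Z_g$ and $|W|<N/2$. The type of $u$ is $(B,x)$.
The set $S(u)$ consists of $Z_g\setminus W$, the pairs $\{B,B'\}$ with $B'\notin F$, and the anchors $(B,x,\Pi)$ with $F\subseteq\Pi$.
The set $L(u)$ consists of the anchors $(B',x',\Pi)$ such that $B'\in F$ is not in group $g$ and $B\in\Pi$. Thus $|L(u)|\le K^2\rho_K^K\le N$.

Condition (C2) is clear. Two clients from group $g$ share a point of $Z_g$. Clients $u=(B,x,F,W)$ and $u'=(B',x',F',W')$ from different groups share the point $\{B,B'\}$ unless,
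say, $B'\in F$. In that case $L(u)\cap S(u')$ contains an anchor $(B',x',\Pi)$ with $F'\cup\{B\}\subseteq\Pi$. So (C1) holds.

Consider a cover and a group $g$. Either the cover contains at least $N/2$ points of $Z_g$, or for each of the $N/K$ blocks $B$ of the group, it contains $K$ types of $B$ or
at least $K$ pairs containing $B$. Each pair is counted for at most two blocks, so the cover has size at least $KN/2$.

A point reaches only points, along routes of at most two short links. A point of $Z_g$ thus reaches only points of $Z_g$, and a pair reaches at most $4N$ points.
Now let $w$ be a client or an anchor of a block $B$ of group $g$. A route from $w$ to an element has no point in its interior. If it has no long link, then all its clients
belong to $B$, which accounts for at most $3N$ reached elements. Using a long link, a client $w$ reaches only $L(w)$. An anchor $w=(B,x,\Pi)$ uses a long link only in a route of two links, and
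this route leads to an anchor of a block of $\Pi$ from another group. If this anchor is reached, its group precedes $g$, so $g\ge2$ and the number of possibilities is at most
$(KN/\rho_g)\,K\rho_{g-1}^K\le N$.

Lemma~\ref{lemma-scheme} applies with $d=4N$. As $8N+6\le c$, we get $f_2(c)\ge KN/8\ge cK/224$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
For $k=2$, apply Lemma~\ref{lemma-two} with $K=\lfloor\log\log c/(2\log\log\log c)\rfloor$. Its hypothesis holds for large $c$, since then $(K+2)^K\le\sqrt{\log c}$.
For $k\ge3$, let $T=\lfloor\log c/(k\log\log c)\rfloor$ and $q=\binom{k+T-3}{k-2}$. Then $T^{k-2}/(k-2)!\le q\le T^{k-2}\le(\log c)^{k-2}$.
Hence $23(kq)^{T+1}\le c$ for large $c$, and Lemma~\ref{lemma-shapes} applies.
\end{proof}

In the last construction, one client makes a random guess about the other, and the other client lists the few guesses that fail.
This idea is adapted from the hat guessing strategy of Alon et al.~\cite{hats} for complete bipartite graphs.

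\begin{proof}[Proof of Theorem~\ref{thm-uniform}(a)]
Let $\beta=\lfloor c/20\rfloor$, $r=\lceil\log_2c\rceil$ and $b=\min(\lfloor(k-1)/4\rfloor,\lfloor\beta/r\rfloor)$. For $j\in[b]$, block $j$ has points $z_{j,p}$ of level $k-j$
and anchors $y_{j,x}$ of level $k-2b-1+j$, where $p,x\in[\beta]$. All levels are greater than $k/2$ and less than $k$, and every anchor has a smaller level than every point.
Order the elements arbitrarily, with the points first.

For each anchor $y$, let $\Lambda(y)\subseteq[\beta]$ consist of $r$ independent uniformly random values. A fixed set $F\subseteq[\beta]$ with $|F|<\beta/2$ contains $\Lambda(y)$ with
probability at most $2^{-r}\le1/b$. Since
$$2^\beta\binom{b\beta}{4\beta}b^{-4\beta}\le2^\beta(e/4)^{4\beta}<1,$$
we can fix the sets $\Lambda(y)$ so that every such $F$ contains $\Lambda(y)$ for fewer than $4\beta$ anchors $y$.

The clients of block $j$ are the triples $u=(j,x,F)$ with $x\in[\beta]$, $F\subseteq[\beta]$ and $|F|<\beta/2$. The type of $u$ is $(j,x)$, and
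\begin{align*}
S(u)&=\{y_{j,x}\}\cup\{z_{j,p}:p\notin F\},\\
L(u)&=\{z_{j',p}:j'>j,\ p\in\Lambda(y_{j,x})\}\cup\{y_{j',x'}:j'<j,\ \Lambda(y_{j',x'})\subseteq F\}.
\end{align*}
Then $|L(u)|\le br+4\beta\le5\beta$, and (C2) holds. Two clients of the same block share a point. For $u=(j,x,F)$ and $u'=(j',x',F')$ with $j<j'$, either
$L(u)$ contains a point of $S(u')$, or $\Lambda(y_{j,x})\subseteq F'$ and $y_{j,x}\in S(u)\cap L(u')$. So (C1) holds. Every cover contains at least $\beta/2$ points and types of each block.

Without long links, a client or an element reaches only the $2\beta$ elements of its block. By (3), a route that ends in an element and has a long link has at most one other link.
So with a long link, a client $u$ reaches only $L(u)$. A route between two elements that has a long link joins some $y\in S(u)$ to some $y'\in L(u)$ with $i(y)\le i(y')$.
By the choice of the levels, $y$ is then the anchor $y_{j,x}$ of $S(u)$ and $y'$ is a point $z_{j',p}$ with $p\in\Lambda(y_{j,x})$. Hence a point reaches nothing in this way,
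and an anchor reaches at most $br\le\beta$ points.

Lemma~\ref{lemma-scheme} applies with $d=7\beta$. As $14\beta+3k\le c$, we get $f_k(c)\ge b\beta/8=\Omega(c\cdot\min(k,c/\log c))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-uniform}(b)]
Let $\theta=\sqrt{\log c/\log k}\ge1$, so that $\sqrt{\log k\log c}=\theta\log k$. For the upper bound, apply Theorem~\ref{thm-general} with $T=\lceil\theta\rceil$ and the least admissible $\lambda$.
Then $\log\lambda=O(\theta\log k)$ and $\binom{k+T+1}{T}\le(k+2)^T$, so $f_k(c)\le c\cdot k^{O(\theta)}$.

If $\theta<4$, then $k>c^{1/16}$ and the lower bound follows from part (a). Otherwise let $T=\lfloor\theta/2\rfloor\ge2$ and $q=\lfloor k^{T/4}\rfloor$.
Since $k\ge\log c$, we have $T\le\sqrt k/2$, and therefore
$$\binom{k+T-3}{k-2}=\binom{k+T-3}{T-1}\ge\left(\frac{k+T-3}{T-1}\right)^{T-1}\ge k^{(T-1)/2}\ge q.$$
Moreover, $(kq)^{T+1}\le k^{2T^2}\le\sqrt c$. Lemma~\ref{lemma-shapes} now gives $f_k(c)\ge cq/200=c\cdot k^{\Omega(\theta)}$.
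\end{proof}

\begin{thebibliography}{10}

\bibitem{hats}
{\sc N.~Alon, O.~Ben-Eliezer, C.~Shangguan, and I.~Tamo}, {\em The hat guessing number of graphs},
J. Combin. Theory Ser. B, 144 (2020), pp.~119--149.

\bibitem{amiri}
{\sc S.~Akhoondian Amiri, P.~Ossona de Mendez, R.~Rabinovich, and S.~Siebertz}, {\em Distributed domination on graph classes of bounded expansion},
in Proceedings of the 30th ACM Symposium on Parallelism in Algorithms and Architectures, 2018, pp.~143--151.

\bibitem{bm}
{\sc T.~B\"ohme and B.~Mohar}, {\em Domination, packing and excluded minors}, Electron. J. Combin., 10 (2003), p.~N9.

\bibitem{bcgy}
{\sc M.~Bonamy, M.~Csik\'os, A.~Gujgiczer, and Y.~Yuditsky}, {\em On graph classes with constant domination-packing ratio}, arXiv:2503.05562, 2025.

\bibitem{bdmm}
{\sc M.~Bonamy, Z.~Dvo\v{r}\'ak, L.~Michel, and D.~Mik\v{s}an\'ik}, {\em Characterization of sparse monotone graph classes with bounded
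domination-to-2-independence ratio}, arXiv:2601.15082, 2026.

\bibitem{balls}
{\sc N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, W.~Lochet, C.~Muller, and F.~Pirot},
{\em Packing and covering balls in graphs excluding a minor}, Combinatorica, 41 (2021); arXiv:2001.04517.

\bibitem{dumas}
{\sc M.~Dumas}, {\em Constant-factor approximation of maximum distance-2 independent set in graphs of bounded merge-width}, arXiv:2606.31369, 2026.

\bibitem{dv13}
{\sc Z.~Dvo\v{r}\'ak}, {\em Constant-factor approximation of the domination number in sparse graphs}, European J. Combin., 34 (2013), pp.~833--840; arXiv:1110.5190.

\bibitem{dv19}
{\sc Z.~Dvo\v{r}\'ak}, {\em On distance $r$-dominating and $2r$-independent sets in sparse graphs}, J. Graph Theory, 91 (2019), pp.~162--173; arXiv:1710.10010.

\bibitem{ky}
{\sc H.~Kierstead and D.~Yang}, {\em Orderings on graphs and game coloring number}, Order, 20 (2003), pp.~255--264.

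\bibitem{zhu}
{\sc X.~Zhu}, {\em Colouring graphs with bounded generalized colouring number}, Discrete Math., 309 (2009), pp.~5562--5568.

\end{thebibliography}

\end{document}
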